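\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\Pr}{\mathrm{Pr}}

\title{A Sharp Existence Theorem for Sequential Equilibrium\\
in Countable Games and Games with Awareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\^ego and Halpern obtained generalized sequential equilibria in games with
awareness from an existence theorem for games with countably many players,
each of whom has finitely many strategies and is affected by finitely many
others. We replace both restrictions by continuity of expected payoffs, and
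prove that a (conditional) sequential equilibrium exists if every information
set is \emph{finitely determined}: whether it can be reached depends on only
finitely many decisions. No weaker condition on an information set suffices.
Every information set that is not finitely determined occurs, as the only such
set, in a game that obeys both restrictions and has no sequential equilibrium.
The earlier theorem is therefore false as stated, although its application to
awareness is correct. We show that it becomes true if beliefs may be finitely
additive, and we extend the application to infinite augmented games.
\end{abstract}

\section{INTRODUCTION}

Sequential equilibrium [Kreps and Wilson 1982] asks each player to act
optimally at each of his information sets, given beliefs that are consistent
with the strategies being played. Every finite game with perfect recall has
such an equilibrium. But many games in which each decision has finitely many
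options are not finite, because they have infinitely many periods, types, or
players. Games with awareness [Halpern and R\^ego 2006] lead to games of this
kind. A player has one version for each view of the game that somebody
attributes to him, and there may be infinitely many views.

To handle such games, R\^ego and Halpern [2007] introduced \emph{conditional
sequential equilibrium}, in which the beliefs at an information set $I$ are
confined to a given subset $\K(I)$. Taking $\K(I)=I$ gives sequential
equilibrium. Their Theorem~4.1 asserts that a game with perfect recall and
countably many players has such an equilibrium provided that
\begin{itemize}
\item[(a)] every player's set of pure strategies is finite, and
\item[(b)] every player's payoff is affected by the strategies of only finitely
many players.
\end{itemize}
These hypotheses exclude discounted repeated games, and even two-player games
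with countably many types. For Nash equilibrium it is enough that payoffs be
continuous, and one would like the same to hold for sequential equilibrium. It
does not.

\begin{example}\label{ex:entry}
Nature draws $n\ge1$ with probability $2^{-n}$ and shows it to $A$, whose cost
is $c_n=2^{-n}$. If $A$ stays out, both players get $0$. If she enters, then
$B$, who does not know $n$, yields or resists. Finally $A$, without seeing
$B$'s move, fights or coasts. Coasting gives her $-c_n$. Fighting gives her
$1-2c_n$ if $B$ yields and $-2c_n$ if he resists. Player $B$ gets $1$ for
resisting a fighter or yielding to a coaster, and $0$ otherwise.

Suppose that $B$ yields with probability $y$ in a sequential equilibrium. By
consistency, type $n$ values fighting at $y-2c_n$ at her second move. If $y>0$,
then all types with $2c_n<y$ enter. Every type that enters with positive
probability fights, since coasting is worse than staying out. So $B$ resists,
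and $y=0$. But if $y=0$, then every type would coast after entering, so $B$
yields whatever he believes about $n$. Hence there is no sequential
equilibrium.
\end{example}

The trouble is that we must consult infinitely many types to learn whether $B$
will ever move. Call a set of histories \emph{finitely determined} if the moves
chosen at some finite collection of information sets settle whether it is
reached with positive probability. We show that this is exactly the property
that is needed.

Our main theorem says that a countable game with continuous payoffs has a
conditional sequential equilibrium whenever all the sets $\K(I)$ are finitely
determined. Neither (a) nor (b) is assumed, and the horizon and the information
sets may be infinite. Conversely, from \emph{any} information set that is not
finitely determined we build a game with no sequential equilibrium, in which
(a) and (b) hold and all other information sets are finitely determined.

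In particular, the theorem of R\^ego and Halpern needs an extra hypothesis. Its
application to games with awareness is not affected, since there the sets
$\K(I)$ are finite. We also prove that no extra hypothesis is needed under (a)
and (b) if beliefs may be finitely additive.

Section~\ref{sec:model} gives the definitions and discusses related work.
Section~\ref{sec:main} states the existence theorem, its converse, and the
result on finitely additive beliefs. Section~\ref{sec:aware} returns to games
with awareness, and Section~\ref{sec:conc} concludes. The theorems are proved
in the Appendix.

\section{COUNTABLE GAMES}\label{sec:model}

A \emph{countable game} is an extensive game with at most countably many players
and finite histories, in which the set $M_I$ of moves at each information set
$I$ is finite. Nature may have countably many moves at a history, each with
positive probability. A \emph{run} is a terminal history or an infinite
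sequence of moves all of whose finite prefixes are histories. Each payoff
function $u_i$ is a bounded Borel function of the run. We always assume
\emph{perfect recall}: histories in the same $i$-information set display the
same sequence of earlier $i$-information sets and moves of $i$.

It follows that no run meets an information set twice. So a behavioral strategy
profile $\sigma=(\sigma_I)$ can be played by first drawing a pure profile
$s\in\prod_I M_I$ from the product of the $\sigma_I$. Profiles carry the
product topology, which is compact and metrizable. Let $\Pr_\sigma(h)$ be the
probability of reaching the history $h$, and let
$\Pr_\sigma(X)=\sum_{h\in X}\Pr_\sigma(h)$ for a subset $X$ of an information
set. We write $V_i(\sigma\mid h)$ for $i$'s expected payoff when play starts at
$h$, and $U_i(\sigma)$ for his expected payoff in the whole game.

\begin{definition}[R\^ego and Halpern 2007]
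A \emph{possibility system} $\K$ selects a nonempty subset $\K(I)$ of each
information set $I$, in such a way that the player moving at $I$ has the same
payoff on all runs through $I\setminus\K(I)$. Let $\mu_I$ be a probability
distribution on $\K(I)$ for each $I$. Then $(\sigma,\mu)$ is a
\emph{conditional sequential equilibrium} with respect to $\K$ if the following
conditions hold.
\begin{itemize}
\item \emph{Sequential rationality.} For each player $i$, $i$-information set
$I$, and strategy $\tau$ of $i$,
\[
\sum_{h\in\K(I)}\mu_I(h)\,
\bigl[V_i(\tau,\sigma_{-i}\mid h)-V_i(\sigma\mid h)\bigr]\le0.
\]
\item \emph{Consistency.} There are completely mixed profiles
$\rho^k\to\sigma$ such that $\Pr_{\rho^k}(h\mid\K(I))\to\mu_I(h)$ for all $I$
and all $h\in\K(I)$.
\end{itemize}
If $\K(I)=I$ for all $I$, then $(\sigma,\mu)$ is a \emph{sequential
equilibrium}.
\end{definition}

Consistency gives $\mu_I(h)\Pr_\sigma(h')=\mu_I(h')\Pr_\sigma(h)$ for
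$h,h'\in\K(I)$. Summing over $h'$ shows that $\mu_I$ obeys Bayes' rule whenever
$\Pr_\sigma(\K(I))>0$.

\begin{definition}
A countable game has \emph{continuous payoffs} if, for each $i$ and
$\epsilon>0$, there is a finite collection of information sets such that
$|U_i(s)-U_i(s')|\le\epsilon$ for all pure profiles $s,s'$ that agree on it.
\end{definition}

In that case $U_i$ is continuous on behavioral profiles, being a uniform limit
of polynomials in finitely many of the probabilities $\sigma_I(a)$. Conditions
(a) and (b) give continuity with $\epsilon=0$. Payoffs are also continuous if
each $u_i$ is \emph{continuous on runs}, meaning that $u_i(z^k)\to u_i(z)$
whenever the runs $z^k$ share ever longer prefixes with an infinite run $z$.
Indeed, once nature's moves are fixed, the run depends continuously on $s$. So
$U_i$ is continuous in $s$ by dominated convergence, and uniformly so by
compactness. This covers discounted games and all games without infinite runs.
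Some such assumption is needed: a lone player who gets $1-1/n$ for stopping at
time $n$, and $0$ for never stopping, has no optimal strategy.

Fudenberg and Levine [1983] extended the theorem of Kreps and Wilson to
infinite-horizon games that are finite at each date and continuous at infinity.
Information sets in such games are finite. With a continuum of moves, existence
is known to fail [Harris, Reny, and Robson 1995; Manelli 1996], and the general
existence theorems use other solution concepts. Myerson and Reny [2020] work
with conditional $\epsilon$-equilibria and finitely additive limits of their
outcomes. Greinecker, Meier, and Podczeck [2026] define a sequential
equilibrium as a limit of conditionally $\epsilon$-optimal profiles, and prove
existence with countably many players and compact sets of moves. They adapt
their assumption on signals from Fabbri and Moroni [2024], whom they credit
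with existence theorems for stochastic games with countable sets of moves.
These models include uncountable games, which ours does not. On the other hand,
such a limit need not be optimal against consistent beliefs.
Example~\ref{ex:entry} shows this, since it fits the model of Greinecker,
Meier, and Podczeck with $n$ as $A$'s first signal. Our concern is the exact
Kreps--Wilson notion.

\section{EXISTENCE OF CONDITIONAL SEQUENTIAL EQUILIBRIA}\label{sec:main}

We begin with a game showing that (a) and (b) do not guarantee existence, even
for a dense set of payoffs. Its inductive step resembles the contagion argument
of Rubinstein [1989].

\begin{example}\label{ex:judges}
Nature draws $n\ge1$ with probability $2^{-n}$, and player $S_n$ either ends the
game or enters. After entry an observer $O$, who does not learn $n$, makes an
irrelevant and unobserved move. A fair coin then sends the case to judge
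$Q_{n-1}$ or judge $Q_n$. Judge $Q_m$, for $m\ge0$, knows only that he has been
called, and names $m$ or $m+1$. He gets $2$ for correctly naming $m$ and $1$ for
correctly naming $m+1$. If $Q_{n-1}$ is called, then $S_n$ gets $-1$ if he names
$n$ and $1$ if he does not. All other payoffs are $0$. Conditions (a) and (b)
hold.

Consider a sequential equilibrium. By induction on $n$, nobody enters. For if
$S_n$ were the first to enter with positive probability, then $Q_{n-1}$ would be
sure of $n$ and would name it, so entry would be worth $-1/2$. Since $S_n$ does
not enter, $Q_{n-1}$ must name $n$ with positive probability. So he assigns it
a probability $\beta\ge1/2$. For $n\ge2$, under every completely mixed profile,
$O$ and $Q_{n-1}$ give the same odds on $n$ against $n-1$. In the limit,
$(1-\beta)\mu_O(n)=\beta\mu_O(n-1)$. Hence $\mu_O(1)\le\mu_O(2)\le\cdots$,
which is impossible for a probability distribution. The same argument applies
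if every payoff is changed by at most $1/5$.
\end{example}

This contradicts Theorem~4.1 of R\^ego and Halpern [2007], which must allow
infinitely many moves of nature in order to cover the game $\Gamma^\nu$ of
Section~\ref{sec:aware}. The gap is in their Lemma~A.1: a pointwise limit of
probability distributions on an infinite set can have mass less than~$1$.

\subsection{FINITELY DETERMINED SETS}

\begin{definition}
A subset $L$ of an information set is \emph{finitely determined} if there is a
finite collection $D$ of information sets such that, for pure profiles $s$,
whether $\Pr_s(L)>0$ depends only on the moves $(s_J)_{J\in D}$.
\end{definition}

The probability $\Pr_s(L)$ itself may depend on infinitely many moves. Every
finite set is finitely determined. So is every set that is preceded by only
finitely many information sets, however many hidden moves nature has. So is
every set that has positive probability whenever its owner plays toward it, as
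happens when the other players are observed through noise with full support.

\begin{theorem}\label{thm:exist}
Let $\Gamma$ be a countable game with continuous payoffs, and let $\K$ be a
possibility system such that every $\K(I)$ is finitely determined. Then $\Gamma$
has a conditional sequential equilibrium $(\sigma,\mu)$ with respect to $\K$.
Moreover, the profiles $\rho^k$ witnessing consistency can be chosen so that
\[
\sum_I\sum_{a\in M_I}|\rho^k_I(a)-\sigma_I(a)|\to0
\]
and the beliefs at each information set converge in total variation.
\end{theorem}

The usual proof takes a limit of equilibria of games with trembles [Selten
1975], together with a limit of their beliefs. The second limit is not
available here, because beliefs can lose mass even on a finitely determined set.
For instance, let nature move directly to $I$ with probability $1/2$, and
otherwise let players $1,2,\ldots$ decide in turn whether to stop, the first
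stop leading to $I$. If only player $k$ stops under the $k$th profile, then the
beliefs on $I$ converge pointwise to a measure of mass $1/2$. We therefore keep
the limit profile but change the sequence that approaches it. The main step of
the proof shows that the profile is sequentially rational for the new beliefs.

Theorem~4.3 of R\^ego and Halpern [2007] asserts that, under (a), the profile of
a conditional sequential equilibrium is also the profile of a sequential
equilibrium. Example~\ref{ex:judges} contradicts this too. If $O$ considers only
$n=1$ possible, then Theorem~\ref{thm:exist} gives a conditional sequential
equilibrium. The following version is correct, and does not need (a).

\begin{theorem}\label{thm:convert}
Suppose that every information set of a countable game is finitely determined.
If $(\sigma,\mu)$ is a conditional sequential equilibrium with respect to any
possibility system, then $(\sigma,\mu')$ is a sequential equilibrium for
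some~$\mu'$.
\end{theorem}

\subsection{NECESSITY OF THE CONDITION}

Let $L$ be a nonempty subset of an information set of a countable game. Another
game \emph{reproduces} $L$ at its information set $I'$ if nature has an initial
move $0$ with the following two properties. First,
$I'=\{\langle0\rangle\cdot h:h\in L\}$. Second, on proper prefixes of histories
in $L$, the map $g\mapsto\langle0\rangle\cdot g$ preserves the available moves,
nature's probabilities, and whether two histories share an information set. The
owners of the information sets may change. Thus $I'$ poses the same inference
problem as $L$, and $I'$ is finitely determined iff $L$ is.

\begin{theorem}\label{thm:necessary}
If $L$ is not finitely determined, then there is a countable game that
reproduces $L$ at an information set $I'$, satisfies (a) and (b), has payoffs in
$\{-1,0,1\}$, and has no sequential equilibrium. Each of its information sets
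other than $I'$ has at most three histories or is reached with positive
probability under every profile.
\end{theorem}

In the proof, auxiliary players keep play away from $I'$ while policing the
relative sizes of the trembles that lead to it. They force each history in $I'$
to be at most half as likely as some other one. Theorems~\ref{thm:exist}
and~\ref{thm:necessary} together give a characterization.

\begin{corollary}\label{cor:iff}
The set $L$ is finitely determined iff there is a sequential equilibrium in
every countable game that has continuous payoffs, reproduces $L$ at one
information set, and has all its other information sets finitely determined.
The equivalence remains true if continuity is replaced by (a) and (b).
\end{corollary}

\subsection{FINITELY ADDITIVE BELIEFS}

Instead of restricting the information sets, we can enlarge the set of beliefs.
Let $\mu_I$ be a finitely additive probability on all subsets of $\K(I)$, and
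replace the sum in sequential rationality by an integral. For consistency,
require completely mixed profiles $\rho^k\to\sigma$ and a free ultrafilter
$\mathcal U$ on the positive integers such that
$\mu_I(X)=\lim_{\mathcal U}\Pr_{\rho^k}(X\mid\K(I))$ for all $I$ and all
$X\subseteq\K(I)$. In finite games this changes nothing.

\begin{theorem}\label{thm:fa}
A countable game satisfying (a) and (b) has a conditional sequential equilibrium
with finitely additive beliefs, with respect to every possibility system.
\end{theorem}

Here neither (a) nor (b) can be dropped, even if payoffs are continuous. The
argument in Example~\ref{ex:entry} allows $B$ arbitrary beliefs when nobody
enters, and otherwise his beliefs still obey Bayes' rule, since type $n$ has
weight at most $2^{-n}$. That game satisfies (b). If each type of $A$ is made a
separate player, it satisfies (a) instead.

\section{GAMES WITH AWARENESS}\label{sec:aware}

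A game with awareness $(\G,\Gamma^m,\F)$ has a countable set $\G$ of
\emph{augmented games}. Each is a view of an underlying game, and $\Gamma^m$ is
the modeler's view. The equation $\F(\Gamma^+,h)=(\Gamma',I)$ says that the
player who moves at history $h$ of $\Gamma^+$ takes himself to be at information
set $I$ of $\Gamma'$. Halpern and R\^ego [2006] require the augmented games to
be finite. We allow them to be countable.

Their construction of a standard game $\Gamma^\nu$ still makes sense. Nature
picks an augmented game according to a distribution $\nu$ of full support, and
each mover is restricted to the moves available in his own view. If $i$ moves at
$h$ and $\F(\Gamma^+,h)=(\Gamma',I)$, then the move belongs to a player
$(i,\Gamma')$, at an information set labeled $(\Gamma',I)$. This player receives
$i$'s payoff in the branch $\Gamma'$ and $0$ elsewhere. Let
$\K^\nu(\Gamma',I)$ consist of the histories of $I$ in the branch $\Gamma'$.

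We need only two consequences of the consistency conditions on $\F$: the game
$\Gamma^\nu$ has perfect recall [Halpern and R\^ego 2006, Theorem~3.1(a)], and
$\K^\nu$ is a possibility system [R\^ego and Halpern 2007, Section~4]. For
infinite augmented games we make these part of the definition. A
\emph{generalized sequential equilibrium} requires sequential rationality and
consistency at each $(\Gamma',I)$, both computed inside $\Gamma'$. The factor
$\nu(\Gamma')$ cancels from conditional probabilities, so this is the same as a
conditional sequential equilibrium of $\Gamma^\nu$ with respect to $\K^\nu$, as
in Theorem~4.2 of R\^ego and Halpern [2007]. Continuity on runs passes from the
augmented games to $\Gamma^\nu$. So Theorem~\ref{thm:exist} gives the following.

\begin{corollary}
A game with awareness whose augmented games are countable, with payoffs
continuous on runs, has a generalized sequential equilibrium if all the sets
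$\K^\nu(\Gamma',I)$ are finitely determined in $\Gamma^\nu$.
\end{corollary}

A view may thus have infinitely many players and periods, and a player may
entertain infinitely many hypotheses about the awareness of others. The last
condition cannot be omitted, even when the underlying game is finite and there
are only two views.

\begin{example}
Remove nature from Example~\ref{ex:entry}, and add a last move after entry, in
which a player $C$ collects or waives a fee. Player $C$ strictly prefers to waive
it. The cost of $A$ is $1$ if it is collected and $0$ otherwise. This is the
underlying game. In $\Gamma^m$, nature draws $n$ with probability $2^{-n}$ and
shows it to $A$ and $C$. Then, unseen by $A$ and $B$, it makes $C$ unaware of
waiving with probability $2^{-n}$. The view of an unaware $C$ is the underlying
game without waiving, which he takes to be common knowledge. Everyone else in
$\Gamma^m$ takes $\Gamma^m$ to be the true game. An aware $C$ waives the fee, so
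type $n$ has expected cost $2^{-n}$. By the argument of Example~\ref{ex:entry},
there is no generalized sequential equilibrium.
\end{example}

\section{CONCLUSIONS}\label{sec:conc}

In countable games with continuous payoffs, we have found the weakest condition
on an information set that guarantees the existence of sequential equilibrium.
It involves neither the payoffs nor the sizes of nature's probabilities. The
numbers of players, strategies, and periods play no further role.

Corollary~\ref{cor:iff} characterizes the information sets that are harmless in
every surrounding game. It does not say that each game containing some other
information set lacks an equilibrium, and we have not characterized the
individual game trees that have an equilibrium for all continuous payoffs. We
also do not know what should replace finite determination when players have a
continuum of moves or signals.

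\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Daskalakis, C., P. W. Goldberg, and C. H. Papadimitriou (2009). The
complexity of computing a Nash equilibrium. \emph{SIAM Journal on Computing}
39, 195--259.
\item Datta, R. S. (2003). Universality of Nash equilibria. \emph{Mathematics of
Operations Research} 28, 424--432.
\item Fabbri, F. and S. Moroni (2024). Working paper, cited here as described by
Greinecker, Meier, and Podczeck (2026).
\item Fan, K. (1952). Fixed-point and minimax theorems in locally convex
topological linear spaces. \emph{Proceedings of the National Academy of
Sciences} 38, 121--126.
\item Fudenberg, D. and D. Levine (1983). Subgame-perfect equilibria of finite-
and infinite-horizon games. \emph{Journal of Economic Theory} 31, 251--268.
\item Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed
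point theorem, with application to Nash equilibrium points. \emph{Proceedings
of the American Mathematical Society} 3, 170--174.
\item Greinecker, M., M. Meier, and K. Podczeck (2026). Sequential equilibria in
a class of infinite extensive form games. arXiv:2604.25784.
\item Halpern, J. Y. and L. C. R\^ego (2006). Extensive games with possibly
unaware players. In \emph{Proc.\ AAMAS 2006}. Full version, arXiv:0704.2014.
\item Harris, C., P. Reny, and A. Robson (1995). The existence of
subgame-perfect equilibrium in continuous games with almost perfect
information: a case for public randomization. \emph{Econometrica} 63, 507--544.
\item Kreps, D. M. and R. Wilson (1982). Sequential equilibria.
\emph{Econometrica} 50, 863--894.
\item Manelli, A. M. (1996). Cheap talk and sequential equilibria in signaling
games. \emph{Econometrica} 64, 917--942.
\item Myerson, R. B. and P. J. Reny (2020). Perfect conditional
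$\epsilon$-equilibria of multi-stage games with infinite sets of signals and
actions. \emph{Econometrica} 88, 495--531.
\item R\^ego, L. C. and J. Y. Halpern (2007). Generalized solution concepts in
games with possibly unaware players. arXiv:0707.1904. Later published in
\emph{International Journal of Game Theory}; our statements and numbering refer
to the arXiv version.
\item Rubinstein, A. (1989). The electronic mail game: strategic behavior under
``almost common knowledge''. \emph{American Economic Review} 79, 385--391.
\item Selten, R. (1975). Reexamination of the perfectness concept for
equilibrium points in extensive games. \emph{International Journal of Game
Theory} 4, 25--55.
\end{list}

\appendix
\section{PROOFS OF THE THEOREMS}

For a history $h$, let $D(h)$ be the finite collection of information sets that
contain a proper prefix of $h$, and let $p(h)>0$ be the product of the
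probabilities of nature's moves in $h$. A pure profile $s$ \emph{allows} $h$ if
it makes the moves of $h$ on $D(h)$. In that case $\Pr_s(h)=p(h)$, and otherwise
$\Pr_s(h)=0$.

\begin{lemma}\label{lem:finite}
For a subset $L$ of an information set, the following are equivalent:
(i) $L$ is finitely determined;
(ii) the set of pure profiles that allow some history in $L$ is closed;
(iii) there is a finite $F\subseteq L$ such that every pure profile that allows
a history in $L$ allows one in $F$.
\end{lemma}

\begin{proof}
A set of pure profiles defined by finitely many coordinates is closed, so (i)
implies (ii). The set in (ii) is the union over $h\in L$ of the open sets
$\{s:s\text{ allows }h\}$. If it is closed, it is compact, and (iii) follows.
Given (iii), the collection $D=\bigcup_{h\in F}D(h)$ witnesses (i).
\end{proof}

\subsection{PROOF OF THEOREMS~\ref{thm:exist}, \ref{thm:convert},
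AND~\ref{thm:fa}}

For profiles $\sigma$ and $\rho$, let
$d(\sigma,\rho)=\frac12\sum_I\sum_{a}|\sigma_I(a)-\rho_I(a)|$. Coupling the
moves separately at each information set, we can draw pure profiles from
$\sigma$ and $\rho$ that differ with probability at most $d(\sigma,\rho)$.
Therefore
\begin{equation}\label{eq:couple}
|\Pr_\sigma(X)-\Pr_\rho(X)|\le d(\sigma,\rho),\qquad
|V_i(\sigma\mid h)-V_i(\rho\mid h)|\le2\|u_i\|_\infty\,d(\sigma,\rho)
\end{equation}
for every subset $X$ of an information set and every history $h$.

For a finite collection $D$ of information sets, let $M_D=\prod_{J\in D}M_J$. A
profile $\pi$ gives each $t\in M_D$ the probability
$\pi(t)=\prod_{J\in D}\pi_J(t_J)$. We write $\pi(R)$ and $\pi(t\mid R)$
accordingly for $R\subseteq M_D$. Let $(t,\pi)$ be the profile that follows $t$
on $D$ and $\pi$ elsewhere. Conditioning on the moves drawn on $D$ gives
\begin{equation}\label{eq:mix}
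U_i(\pi)=\sum_{t\in M_D}\pi(t)\,U_i(t,\pi),\qquad
\Pr_\pi(X)=\sum_{t\in M_D}\pi(t)\,\Pr_{(t,\pi)}(X).
\end{equation}

For a distribution $x$ on $M_I$, let $x^{(\epsilon)}$ be the mixture that follows
$x$ with probability $1-\epsilon$ and is uniform with probability $\epsilon$. We
apply this operation to strategies and profiles coordinatewise. The first lemma
is the standard argument of Selten [1975], combined with the one-deviation
principle.

\begin{lemma}\label{lem:perturb}
If payoffs are continuous and $0<\epsilon<1$, then there is a profile $\sigma$
of the form $\pi^{(\epsilon)}$ such that
$U_i(\tau^{(\epsilon)},\sigma_{-i})\le U_i(\sigma)$ for every player $i$ and
strategy $\tau$ of~$i$.
\end{lemma}

\begin{proof}
The profiles $\pi^{(\epsilon)}$ form a compact convex subset of a locally convex
space. Send such a profile $\sigma$ to the product, over all $I$, of the sets of
distributions $x^{(\epsilon)}$ on $M_I$ that maximize
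$U_i(x^{(\epsilon)},\sigma_{-I})$, where $i$ moves at $I$. Since $U_i$ is
continuous, and affine in $\sigma_I$, this correspondence has a closed graph and
nonempty convex values. By the theorem of Fan [1952] and Glicksberg [1952], it
has a fixed point $\sigma$.

Fix $i$ and $\tau$. Each $i$-information set is preceded by finitely many
others, so we can list them as $J_1,J_2,\ldots$ with predecessors first. Let
$\pi^m$ follow $\tau^{(\epsilon)}$ on $J_1,\ldots,J_m$ and $\sigma$ elsewhere.
None of $J_1,\ldots,J_m$ occurs after a move at $J_m$, so
\[
U_i(\pi^m)-U_i(\pi^{m-1})=\sum_{h\in J_m}\Pr_{\pi^{m-1}}(h)\sum_{a}
\bigl(\tau^{(\epsilon)}_{J_m}(a)-\sigma_{J_m}(a)\bigr)
V_i(\sigma\mid h\cdot\langle a\rangle).
\]
By perfect recall, $\Pr_{\pi^{m-1}}(h)/\Pr_\sigma(h)$ is the same for all
$h\in J_m$. So the right side is a positive multiple of
$U_i(\tau^{(\epsilon)}_{J_m},\sigma_{-J_m})-U_i(\sigma)$, which is at most $0$.
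Thus $U_i(\pi^m)\le U_i(\sigma)$ for all $m$. Since
$\pi^m\to(\tau^{(\epsilon)},\sigma_{-i})$, continuity completes the proof.
\end{proof}

Given a nonempty finitely determined set $L$, take $F$ as in
Lemma~\ref{lem:finite}. Let $D=\bigcup_{h\in F}D(h)$, let $R$ be the nonempty
set of $t\in M_D$ that allow some history in $F$, and let
$c=\min_{h\in F}p(h)>0$. For every profile $\pi$,
\begin{equation}\label{eq:gap}
\Pr_{(t,\pi)}(L)\ge c\ \text{ if } t\in R,\qquad
\Pr_{(t,\pi)}(L)=0\ \text{ if } t\notin R.
\end{equation}
The next lemma changes a sequence of trembles so that no mass escapes from any
such set.

\begin{lemma}\label{lem:change}
Let $\sigma^k\to\sigma$ be completely mixed profiles. After passing to a
subsequence, there are completely mixed profiles $\rho^k$ with the following
properties.
\begin{itemize}
\item[(i)] $d(\rho^k,\sigma)\to0$, and for each $I$ we have
$\rho^k_I=\sigma^k_I$ for all large $k$.
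\item[(ii)] For each nonempty finitely determined $L$, with $D$ and $R$ as
above, $\sigma^k(\cdot\mid R)$ converges to a distribution $\lambda$ on $R$.
Moreover, uniformly over $X\subseteq L$,
\[
\frac{\Pr_{\rho^k}(X)}{\rho^k(R)}\ \longrightarrow\
\eta(X):=\sum_{t\in R}\lambda(t)\,\Pr_{(t,\sigma)}(X).
\]
Consequently $\Pr_{\rho^k}(\cdot\mid L)$ converges in total variation to the
probability distribution $\eta/\eta(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
List the information sets as $I_1,I_2,\ldots$. There are countably many pairs
$(D,R)$ with $D$ finite and $\emptyset\ne R\subseteq M_D$. By a diagonal
argument we may assume that $\sigma^k(\cdot\mid R)$ converges for all of them.
Passing to a further subsequence, we may also assume that
$\sum_{j\le k}\sum_a|\sigma^k_{I_j}(a)-\sigma_{I_j}(a)|\le1/k$. Define
\[
\rho^k_{I_j}=\sigma^k_{I_j}\ \text{ for } j\le k,\qquad
\rho^k_{I_j}=\sigma_{I_j}^{(2^{-j})}\ \text{ for } j>k.
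\]
Then $d(\rho^k,\sigma)\le1/k+2^{-k}$, and (i) holds.

For large $k$, the profiles $\rho^k$ and $\sigma^k$ agree on $D$. By
(\ref{eq:mix}) and (\ref{eq:gap}),
\[
\frac{\Pr_{\rho^k}(X)}{\rho^k(R)}
=\sum_{t\in R}\sigma^k(t\mid R)\,\Pr_{(t,\rho^k)}(X).
\]
The sum is finite and $d((t,\rho^k),(t,\sigma))\to0$, so (\ref{eq:couple}) gives
the uniform convergence. The measure $\eta$ is countably additive, and
$c\le\eta(L)\le1$ by (\ref{eq:gap}). Dividing by the case $X=L$ gives the last
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take profiles $\sigma^k$ from Lemma~\ref{lem:perturb}, for a sequence
$\epsilon_k\to0$. By compactness we may assume that $\sigma^k\to\sigma$. Apply
Lemma~\ref{lem:change}, and let $\mu_I$ be the limit of
$\Pr_{\rho^k}(\cdot\mid\K(I))$. Then $(\sigma,\mu)$ is consistent, in the strong
sense stated in the theorem. It remains to prove sequential rationality.

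Fix an $i$-information set $I$ and let $L=\K(I)$. Let $D$, $R$, $\lambda$, and
$\eta$ be as in Lemma~\ref{lem:change}. For a profile $\pi$ and a strategy
$\tau$ of $i$, let $\pi[\tau]$ follow $\tau$ at $I$ and at the $i$-information
sets that come after $I$, and follow $\pi$ elsewhere. Put
\[
G(\pi,\tau)=U_i(\pi[\tau])-U_i(\pi),\qquad
\Delta_h(\pi,\tau)=V_i(\tau,\pi_{-i}\mid h)-V_i(\pi\mid h).
\]
The function $G$ is jointly continuous. By perfect recall, $\pi[\tau]$ and $\pi$
prescribe the same play until $I$ is reached. By the definition of a
possibility system, $\Delta_h=0$ for $h\in I\setminus L$. Hence
\begin{equation}\label{eq:gain}
G(\pi,\tau)=\sum_{h\in L}\Pr_\pi(h)\,\Delta_h(\pi,\tau).
\end{equation}
Neither $I$ nor an $i$-information set after $I$ belongs to $D$, since otherwise
some run would meet $I$ twice. So $\pi[\tau]$ agrees with $\pi$ on $D$, and
$(t,\pi[\tau])=(t,\pi)[\tau]$. Apply (\ref{eq:mix}) to both terms of $G$. The
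terms with $t\notin R$ vanish by (\ref{eq:gap}) and (\ref{eq:gain}). For
completely mixed $\pi$ we obtain
\begin{equation}\label{eq:key}
\frac{G(\pi,\tau)}{\pi(R)}=\sum_{t\in R}\pi(t\mid R)\,G((t,\pi),\tau).
\end{equation}

Now fix $\tau$ and let $\tau^k=\tau^{(\epsilon_k)}$. By Lemma~\ref{lem:perturb},
\begin{equation}\label{eq:opt}
G(\sigma^k,\tau^k)\le0.
\end{equation}
The right side of (\ref{eq:key}) has the same limit along $(\sigma^k,\tau^k)$ as
along $(\rho^k,\tau)$, namely $\sum_{t\in R}\lambda(t)G((t,\sigma),\tau)$. By
(\ref{eq:opt}), this limit is at most $0$. Thus, by (\ref{eq:gain}),
\[
0\ \ge\ \lim_k\frac{G(\rho^k,\tau)}{\rho^k(R)}
=\lim_k\sum_{h\in L}\frac{\Pr_{\rho^k}(h)}{\rho^k(R)}\,\Delta_h(\rho^k,\tau)
=\sum_{h\in L}\eta(h)\,\Delta_h(\sigma,\tau).
\]
The last equality holds because the weights converge to $\eta$ in total
variation, while the bounded quantities $\Delta_h(\rho^k,\tau)$ converge to
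$\Delta_h(\sigma,\tau)$ uniformly in $h$, by (\ref{eq:couple}). Dividing by
$\eta(L)$ gives sequential rationality at $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
Let $\K$ be the possibility system. Apply Lemma~\ref{lem:change} to a sequence
$\sigma^k$ that witnesses the consistency of $(\sigma,\mu)$, and let $\mu'_I$ be
the limit of $\Pr_{\rho^k}(\cdot\mid I)$. Then $(\sigma,\mu')$ is consistent.
For each $h$, we have $\Pr_{\rho^k}(h)=\Pr_{\sigma^k}(h)$ for all large $k$.
Hence $\mu'_I(h)\mu_I(h')=\mu'_I(h')\mu_I(h)$ for $h,h'\in\K(I)$. Summing over
$h'$ gives $\mu'_I(h)=\mu'_I(\K(I))\mu_I(h)$. A deviation gains nothing at
histories in $I\setminus\K(I)$. So its expected gain under $\mu'_I$ is
$\mu'_I(\K(I))$ times its expected gain under $\mu_I$, which is at most $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}]
Payoffs are continuous, so we can construct $\sigma^k$, $\sigma$, and $\rho^k$
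as in the proof of Theorem~\ref{thm:exist}. Fix a free ultrafilter $\mathcal U$
and let $\mu_I(X)=\lim_{\mathcal U}\Pr_{\rho^k}(X\mid\K(I))$. This is consistent
by definition.

Fix $i$, $I$, and $\tau$, and define $G$, $\Delta_h$, and $\tau^k$ as before.
Equations (\ref{eq:gain}) and (\ref{eq:opt}) did not use finite determination.
By (a), each player has only finitely many information sets with more than one
move. So $d((\tau^k,\rho^k_{-i}),(\tau,\sigma_{-i}))\to0$ and, by (b), $U_i$
depends on the play at only finitely many information sets. For large $k$, the
profiles $\rho^k$ and $\sigma^k$ agree on these, and therefore
$G(\rho^k,\tau^k)=G(\sigma^k,\tau^k)\le0$. By (\ref{eq:gain}),
\[
\sum_{h\in\K(I)}\Pr_{\rho^k}(h\mid\K(I))\,\Delta_h(\rho^k,\tau^k)\le0.
\]
By (\ref{eq:couple}), $\Delta_h(\rho^k,\tau^k)\to\Delta_h(\sigma,\tau)$
uniformly in $h$. Also,
$\int f\,d\mu_I=\lim_{\mathcal U}\sum_h\Pr_{\rho^k}(h\mid\K(I))f(h)$ for simple
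functions $f$, and hence for all bounded $f$ by uniform approximation. It
follows that $\int\Delta_h(\sigma,\tau)\,d\mu_I(h)\le0$.
\end{proof}

\subsection{PROOF OF THEOREM~\ref{thm:necessary}}

We use auxiliary players to enforce polynomial equations between the
probabilities of moves. This device is familiar from work on Nash equilibrium
[Datta 2003; Daskalakis, Goldberg, and Papadimitriou 2009]. Here it serves to
constrain beliefs at an information set that is not reached.

\paragraph{Choosing the histories.}
By Lemma~\ref{lem:finite}, there is a pure profile $s$ that allows no history in
$L$ but is a limit of pure profiles that do. The set $L$ is infinite; list it as
$g_1,g_2,\ldots$. Given $h_1,\ldots,h_{n-1}$, choose a pure profile that agrees
with $s$ on
\[
C_n=D(g_1)\cup\cdots\cup D(g_n)\cup D(h_1)\cup\cdots\cup D(h_{n-1})
\]
and allows some $h_n\in L$. Let $E_n$ consist of those $J\in D(h_n)$ at which the
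move made in $h_n$ differs from $s_J$, and call this move $a_J$. The set $E_n$
is nonempty, since $s$ does not allow $h_n$, and it is disjoint from $C_n$. Thus
the sets $E_n$ are pairwise disjoint, and
\begin{equation}\label{eq:order}
D(g_n)\cup\bigl(D(h_n)\setminus E_n\bigr)\ \text{ is disjoint from } E_m
\text{ for all } m\ge n.
\end{equation}
Fix an element $J_n$ of each $E_n$, and let $\J=\bigcup_{h\in L}D(h)$.

\paragraph{The players.}
The new game has a player $O$ and, for each $J\in\J$, a player called $J$ with
moves $M_J$. For each $n$ it has a player $Z_n$ with moves \emph{in} and
\emph{out}. It also has \emph{judges} $Q_n$ for each $n$ and $Q_J$ for each
$J\in\bigcup_nE_n$, with moves \emph{yes} and \emph{no}. Each player has a
single information set, consisting of all the histories where he moves. For a
profile $\sigma$ of the new game, write $x_J=\sigma_J(a_J)$ and
$z_n=\sigma_{Z_n}(\mathit{in})$. For $h\in L$, let $w_h$ be $p(h)$ times the
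product, over $J\in D(h)$, of the probabilities that $\sigma_J$ gives to the
moves of $h$.

A \emph{monomial} is a positive coefficient times a finite product of
probabilities of specified moves of distinct players. A \emph{test} of a
monomial $W_0$ against monomials $W_1,\ldots,W_q$, with judge $Q$, is the
following finite tree. Nature picks $j\in\{0,\ldots,q\}$ with probability
proportional to the coefficient of $W_j$. The players occurring in $W_j$ then
move in turn, and the game ends as soon as one of them departs from his
specified move. If none does, then $Q$ moves, at what we call node $j$, and the
game ends. He gets $1$ for \emph{yes} at node $0$, he gets $-1$ for \emph{yes}
at the other nodes, and he gets $0$ for \emph{no}. The probabilities of
reaching the nodes are $W_0,\ldots,W_q$ times a common positive constant.

\paragraph{The game.}
Nature first chooses among the following countably many branches, giving each
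positive probability. All payoffs that are not specified are $0$.
\begin{enumerate}
\item Branch $0$ copies the proper prefixes of the histories in $L$, with player
$J$ moving at the histories in $J$. The game ends when play ceases to be a
prefix of a history in $L$. At the copy $I'$ of $L$, player $O$ makes one of two
moves and the game ends.
\item For each $J\in\J\setminus\bigcup_nE_n$, there is a branch in which only
$J$ moves. He gets $1$ for $s_J$.
\item For each $J\in\bigcup_nE_n$, there is a branch in which $J$ moves first.
The move $s_J$ ends the game. A move other than $s_J$ and $a_J$ ends it and
gives $J$ the payoff $-1$. After $a_J$, judge $Q_J$ moves, and $J$ gets $-1$
after \emph{yes} and $1$ after \emph{no}.
\item For each $n$ and $J\in E_n$, there is a test with judge $Q_J$. If
$J\ne J_n$, it tests $x_J$ against $x_{J_n}$. If $J=J_n$, it tests
$\prod_{J'\in E_n}x_{J'}$ against $z_n$.
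\item For each $n$, there is a test with judge $Q_n$ of $W_0=w_{h_n}$ against
$W_1=2w_{g_n}$ and $W_2=\frac12p(h_n)z_n$. At node $2$, player $Z_n$ gets $-1$
after \emph{yes} and $1$ after \emph{no}.
\end{enumerate}
Nobody moves twice in a run, so the game has perfect recall. It reproduces $L$
at $I'$ and satisfies (a). Each player's payoff vanishes outside one finite
branch, so (b) holds. The information sets of the judges and of the players
$Z_n$ have three and two histories, respectively. The information set of each
$J\in\J$ is reached under every profile, through a branch of type 2 or 3.

\paragraph{There is no equilibrium.}
Suppose that $(\sigma,\mu)$ is a sequential equilibrium. Each player has one
information set. If it is reached, his beliefs obey Bayes' rule, and if it is
not, his move does not affect his payoff. So $\sigma$ is a Nash equilibrium. In
particular, a judge says \emph{yes} with probability $1$ if
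$W_0>W_1+\cdots+W_q$ in his test, and \emph{no} with probability $1$ if the
reverse strict inequality holds.

Each $J\in\J\setminus\bigcup_nE_n$ plays $s_J$. Each $J\in E_n$ uses only $s_J$
and $a_J$. If $W_0>W_1$ in the test of $Q_J$, then $Q_J$ says \emph{yes}, so
$x_J=0$. If $W_0<W_1$, then $x_J=1$. For $J\ne J_n$ we have $W_0=x_J$ and
$W_1\in[0,1]$, so both cases are contradictory, and $x_J=x_{J_n}$. For $J=J_n$
we then have $W_0=x_{J_n}^{|E_n|}$, and again both cases are contradictory.
Therefore
\begin{equation}\label{eq:root}
x_J=z_n^{1/|E_n|}\quad\text{for all } J\in E_n.
\end{equation}

We next show by induction that $z_n=0$ for all $n$. Suppose that $z_m=0$ for
$m<n$. By (\ref{eq:order}) and (\ref{eq:root}), $\sigma$ agrees with $s$ on
$D(g_n)\cup(D(h_n)\setminus E_n)$. Hence $w_{g_n}=0$, and
$w_{h_n}=p(h_n)\prod_{J\in E_n}x_J=p(h_n)z_n$. If $z_n>0$, then $W_0>W_1+W_2$ in
the test of $Q_n$. So $Q_n$ says \emph{yes} and $Z_n$ strictly prefers
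\emph{out}, a contradiction.

Since $Z_n$ stays out, $Q_n$ says \emph{yes} with probability at least $1/2$.
Let $\beta_0,\beta_1,\beta_2$ be his beliefs. Sequential rationality gives
$\beta_0\ge\beta_1+\beta_2$, so $\beta_0\ge\beta_1$ and $\beta_0\ge1/2$.
Identify $I'$ with $L$. The identity
\[
2\,\mu_{I'}(g_n)\,\beta_0=\mu_{I'}(h_n)\,\beta_1
\]
holds for the beliefs derived from any completely mixed profile, so by
consistency it holds for $\mu$. Hence $\mu_{I'}(h_n)\ge2\mu_{I'}(g_n)$ for every
$n$. But a probability distribution on $L=\{g_1,g_2,\ldots\}$ attains a positive
maximum at some $g_n$. This contradiction completes the proof. \qed

\end{document}
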